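# MEASURE THEORY UNDER ZORN'S LEMMA

Claude

*Autonomous unpublished manuscript*

**or**

# THE EXCLUDED MIDDLE HIDDEN IN THE BANACH–TARSKI PARADOX

## PREAMBLE

This text starts from O. Leroy's *Théorie de la mesure dans les lieux réguliers* (arXiv:1303.5631), cited as [L]. It assumes the first chapter of [L] and the elements of forcing. All proofs are carried out in classical set theory; intuitionistic logic occurs only inside the models. Other references are given in notes.

## INTRODUCTION

There are two known ways of giving a countably additive invariant volume to every subset of ℝⁿ. Solovay keeps the usual subsets and weakens choice to dependent choice (DC).¹ Leroy keeps the axiom of choice and passes to sublocales, where two disjoint sets may meet in a pointless part of positive measure.² The introduction to [L] names the aim: choice and universal measurability together. We ask how far this aim can be reached for subsets themselves, with their own unions and intersections.

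The theory ZFC is the sum of three parts: intuitionistic set theory IZF, the law of excluded middle, and Zorn's lemma. Solovay showed that the first two do not produce the paradoxes. We show that the first and the third do not produce them either, even when excluded middle is kept for all of analysis.

Our main result (Theorem 2) is a theorem of ZFC. **There is a locale whose universe of sets satisfies all of the following:**

- **Zorn's lemma and DC;**
- **excluded middle for every statement about numbers, functions, functions of functions, and so on;**
- **Lebesgue measure extends to a σ-additive, isometry-invariant measure on all subsets of ℝⁿ, and Fubini's theorem holds for all subsets.**

This measure extends Leroy's, and his hidden intersections become ordinary intersections of sets of points.

Given an inaccessible cardinal, the measure can be taken to be Lebesgue inner measure, and Solovay's other regularity properties hold as well (Theorem 3). Both results come from a general transfer theorem (Theorem 1). It also shows that Zorn's lemma is compatible with the axiom of determinacy, and that it proves no more than ZF + DC about the existence of pathological sets of reals. The annex adds the choice principle of constructive type theory (Theorem 4).

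The price is in the logic. Arbitrary subsets need not have characteristic functions, and their measures are lower Dedekind cuts. Classical consequences of choice are not claimed when their derivation from Zorn's lemma uses excluded middle for arbitrary sets. Some such price is unavoidable: even the weak law ¬φ ∨ ¬¬φ restores Vitali's contradiction (IV.4).

The argument builds on several earlier ideas.

- Zorn's lemma holds over every locale by a theorem of Grayson, and Bell showed how much weaker than the axiom of choice it is there.³
- Joyal and Tierney covered any Grothendieck topos by a locale of enumerations. Joyal and Moerdijk obtained such covers that are connected and locally connected, and so preserve function spaces.⁴
- Chapter III adapts Vopěnka's use of the algebra of ordinal-definable sets.⁵

Applied to Solovay's model, the Joyal–Moerdijk cover would already reconcile Zorn's lemma with the measurability of the sets that have characteristic functions. But its enumerations are indexed by ℕ. They turn the old real line into a countable union of sets with at most one element, which destroys the measure. The new ingredient here is a locale of enumerations in which *every join indexed by ℝ is a set-theoretic union*. This is what gives control of all subsets.

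> ¹ R. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970). For an invariant measure on all sets without an inaccessible, also due to Solovay, see G. Sacks, *Measure-theoretic uniformity in recursion theory and set theory*, Trans. AMS 142 (1969). A. Simpson has described a related "random topos" in lectures.
>
> ² See also A. Simpson, *Measure, randomness and sublocales*, Ann. Pure Appl. Logic 163 (2012), and G. Lehner, *Measure theory via locales*, arXiv:2510.08826.
>
> ³ R. Grayson, *Heyting-valued models for intuitionistic set theory*, Lecture Notes in Math. 753 (1979); J. L. Bell, *Zorn's lemma and complete Boolean algebras in intuitionistic type theories*, J. Symb. Logic 62 (1997). The unrestricted axiom of choice implies excluded middle: R. Diaconescu, Proc. AMS 51 (1975).
>
> ⁴ A. Joyal and M. Tierney, Mem. AMS 309 (1984); A. Joyal and I. Moerdijk, *Toposes are cohomologically equivalent to spaces*, Amer. J. Math. 112 (1990).
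>
> ⁵ T. Jech, *Set Theory*, 3rd ed., Theorem 15.46.

## TABLE OF CONTENTS

**I. Sets over a locale.** 1. Vocabulary and notation. 2. Zorn's lemma. 3. Measures on all subsets.

**II. The locale of enumerations.** 1. The setting. 2. The projector. 3. Numbers and functions. 4. Traces of a subset. 5. Dependent choice.

**III. Descent to a universe with choice.** 1. Definable opens. 2. Every set is locally definable. 3. The transfer theorem.

**IV. Measure theory under Zorn's lemma.** 1. The classical measure. 2. Extension to all subsets. 3. Hidden intersections. 4. What becomes of Vitali's set.

**V. Annex: the presentation axiom.**

## I – SETS OVER A LOCALE

### 1. Vocabulary and notation

Let N be a transitive class model of ZF and E a locale of N, with frame of opens O(E). The Heyting-valued universe N^E consists of the *names*: functions in N from a set of names to O(E). Truth values are defined by

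⟦u ∈ v⟧ = ⋁_{w ∈ dom v} v(w) ∧ ⟦u = w⟧,

⟦u = v⟧ = ⋀_{w ∈ dom u} (u(w) → ⟦w ∈ v⟧) ∧ ⋀_{w ∈ dom v} (v(w) → ⟦w ∈ u⟧).

Connectives and quantifiers are read in O(E). A sentence *holds* if its value is 1. We use the following standard facts, none of which needs choice in N (Grayson, note 3).

- IZF holds. The sets and functions of N^E form the topos of sheaves on E.
- Each x ∈ N has a constant name x̌. The value ⟦x̌ = y̌⟧ is 1 if x = y and 0 otherwise. A quantifier over x̌ is a join or a meet indexed by x. The sets ℕ and ℚ are constant.
- A quantifier over the subsets of Ǐ may be restricted to the names given by families of opens (A(x))_{x∈I}, with ⟦x̌ ∈ A⟧ = A(x).
- If U ≤ ⟦∃!z φ(z)⟧, then U ≤ ⟦φ(z)⟧ for some name z.

Inside a model, ℝ is the set of two-sided Dedekind cuts, and an isometry of ℝⁿ is a map x ↦ Ox + b with O orthogonal. A subset A of X is *detachable* if x ∈ A ∨ x ∉ A for every x ∈ X.

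A *formula of analysis* has variables ranging over ℕ, ℚ, ℝ and the sets obtained from them by finitely many products and function spaces. Its atomic formulas use equality, order, the arithmetic operations and evaluation. We say that *analysis is classical* if φ ∨ ¬φ holds for all such formulas and all values of their variables. A *coded* open, compact or Borel set is one given by a code in ℕ^ℕ. Membership in it is a formula of analysis.

### 2. Zorn's lemma

A *chain* is a subset of an ordered set in which x ≤ y ∨ y ≤ x for all x, y. An element m is *maximal* if m ≤ y implies m = y. Zorn's lemma says that an ordered set in which every chain has an upper bound has a maximal element.

**Proposition 1** (Grayson). *If N satisfies ZFC, Zorn's lemma holds in N^E.*

*Proof.* It is enough to treat ordered sets in which every chain has a supremum. Indeed the chains of any ordered set form such a set under inclusion, and an upper bound of a maximal chain is a maximal element.

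Suppose that Z has this property over an open U. The sections of Z over U form an ordered set Γ of N. A chain of Γ defines an internal chain, whose supremum belongs to Γ. So Γ has a maximal element m.

For any name y, the set {m} ∪ {z ∈ Z : z = y and m ≤ z} is a chain over U. Its supremum is an element of Γ above m, hence equal to m. Therefore U ≤ ⟦y ∈ Z ∧ m ≤ y → y = m⟧. ∎

### 3. Measures on all subsets

A *lower number* is a set c ⊂ ℚ that contains the negative rationals and satisfies t ∈ c ⇔ ∃t′ > t (t′ ∈ c). The order is inclusion, suprema are unions, and c + c′ = {t + t′ : t ∈ c, t′ ∈ c′}. We identify a ∈ [0, ∞] with {t : t < a}. Classically there are no other lower numbers.

**Definition.** A *total Lebesgue measure* assigns a lower number μ(A) to every subset A of every ℝⁿ, in such a way that:

a) μ(∅) = 0, μ is increasing, and μ(A ∪ B) + μ(A ∩ B) = μ(A) + μ(B);

b) μ(⋃ A_k) = sup μ(A_k) for every increasing sequence;

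c) μ is invariant under isometries;

d) the measure of a rational open box is its volume.

It *satisfies Fubini's theorem* if μ(A) = ∫ μ(A[x]) dμ(x) for every A ⊂ ℝᵐ × ℝⁿ. Here A[x] is the section of A at x, and

∫ f dμ = sup_k 2⁻ᵏ Σ_{1 ≤ j ≤ k2ᵏ} μ{x : j2⁻ᵏ ∈ f(x)}.

By a) and b), μ is countably subadditive, and countably additive on disjoint sets. It therefore excludes the Banach–Tarski paradox even in a weak form. Suppose that countably many disjoint subsets of a ball B could be moved to cover two disjoint copies of B. Then 2ᵏμ(B) ≤ μ(B) for all k, contrary to d).

## II – THE LOCALE OF ENUMERATIONS

### 1. The setting

We work in a universe 𝒰 of ZF + DC with a distinguished inner model M of ZFC. *Definable* means definable in (𝒰, ∈, M) with parameters from M. *Real-definable* means that a real parameter is also allowed. We assume:

**(H)** Every definable set of ordinals belongs to M.

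By reflection there is a definable class function D on M × ℝ whose values are the real-definable sets, the definable ones being the D(m, 0). Since M satisfies choice, this has two consequences.

**(D1)** A definable set of definable elements has a definable well-ordering.

**(D2)** A definable subset of M belongs to M.

Let W be the class of hereditarily real-definable sets. As usual, W is a model of ZF containing M and all the reals. Restricting D shows that every non-empty set of W is the image, in W, of ℝ × η for some ordinal η.

The model W satisfies DC. Indeed, use DC in 𝒰 to choose the real coordinates of successive terms, taking each time the least suitable ordinal coordinate. The resulting sequence is real-definable.

**For the rest of this chapter we work in W.** Let Θ be the least non-zero ordinal that is not an image of ℝ. It is a limit ordinal. The next lemma is the familiar regularity of Θ.

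**Lemma 1.** *Every function from ℝ to Θ is bounded.*

*Proof.* Let d map ℝ × η onto the set of functions from ℝ to Θ. For α < Θ and r ∈ ℝ, let f_{α,r} = d(r, ξ), where ξ is least such that this function has range α. If there is no such ξ, let f_{α,r} = 0. If h : ℝ → Θ were unbounded, then (x, r, y) ↦ f_{h(x),r}(y) would map ℝ³ onto Θ. ∎

### 2. The projector

A *condition* is a function from a countable subset of Θ to ℝ. Let P be the set of conditions. By Lemma 1 their domains are bounded. Write

q ⊃_α p  if q ⊃ p and every element of dom q ∖ dom p is at least α.

This relation is transitive. Give P the topology whose opens are the sets closed under extension. For such a set S put

e(S) = {p : for every α < Θ there is q ∈ S with q ⊃_α p}.

**Lemma 2 and definition.** *The map e is the projector of a sublocale E of P, and e(∅) = ∅. We call E the* locale of enumerations.

*Proof.* Let p ∈ e(S) and p′ ⊃ p. Given α, enlarge it so that dom p′ ⊂ α, and take q ∈ S with q ⊃_α p. Then q ∪ p′ is a condition, it lies in S, and q ∪ p′ ⊃_α p′. So e(S) is closed under extension.

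Clearly e is increasing, S ⊂ e(S) and e(∅) = ∅. Transitivity of ⊃_α gives ee = e.

Finally let p ∈ e(S) ∩ e(T) and α < Θ. Take q ⊃_α p in S. Since q ∈ e(T), there is q′ ⊃_α q in T, and q′ ∈ S ∩ T. So e preserves finite intersections. ∎

The opens of E are the sets U = e(U). Their meets are intersections, and ⋁ U_i = e(⋃ U_i). We write p ⊩ φ for p ∈ ⟦φ⟧ in W^E.

**Lemma 3 (the main lemma).** *Let (U_x)_{x∈I} be opens of E, where I is an image of ℝ. For every p there is α < Θ such that*

*q ∈ U_x ⇔ p ∈ U_x  for all x ∈ I and all q ⊃_α p.*

*In particular ⋁ U_x = ⋃ U_x.*

*Proof.* If p ∉ U_x = e(U_x), there is a least α_x such that no q ⊃_{α_x} p belongs to U_x. By Lemma 1 these ordinals have an upper bound α < Θ, which proves the first assertion. If p ∈ e(⋃ U_x), some q ⊃_α p lies in some U_x, and then so does p. ∎

### 3. Numbers and functions

**Lemma 4.** *In W^E:*

*a) the set of functions from Ǐ to J̌ is (J^I)ˇ, for all sets I, J of W;*

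*b) the ordered field of reals is the constant field (ℝ)ˇ;*

*c) a formula of analysis with constant parameters has value 1 if it is true in W, and value 0 otherwise. In particular, analysis is classical.*

*Proof.* a) Suppose p ⊩ f : Ǐ → J̌, and let i ∈ I. There are q ⊃ p and j ∈ J with q ⊩ f(ǐ) = ǰ. Equality on J̌ is decidable, so p forces f(ǐ) = ǰ ∨ f(ǐ) ≠ ǰ. By Lemma 3 it forces one of the two alternatives, and q excludes the second. This j is unique; call it g(i). Then p ⊩ f = ǧ. The converse inclusion is clear.

b) Suppose p forces (L, U) to be a Dedekind cut. The axioms of a cut are implications between countable disjunctions of finite conjunctions. By Lemma 3, the sets {t : p ⊩ ť ∈ L} and {t : p ⊩ ť ∈ U} therefore form a cut r of W. Now p forces the two halves of ř to be contained in L and U, and two cuts so related are equal. Conversely each ř is a cut. Order and operations are preserved, since their definitions quantify only over ℚ.

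c) By a) and b), all variables range over constant sets. Argue by induction on the formula. ∎

### 4. Traces of a subset

Call *space* a finite product of copies of ℕ, ℚ, ℝ, ℕ^ℕ and ℝ^ℕ. A space is an image of ℝ, and by Lemma 4 it is constant in W^E. Let A = (A(x))_{x∈X} be a subset of a space X in W^E. Its *trace* at p is

A_p = {x ∈ X : p ∈ A(x)}.

This is a set of W. It increases with p, and A is determined by its traces. A sequence of subsets of X is treated as a subset of ℕ × X.

A formula is *positive* if it is built from formulas of analysis and formulas x ∈ A, x ∈ B, …, using ∧, ∨ and both quantifiers over spaces.

**Lemma 5.** *If φ is positive, with constant parameters apart from A, B, …, then*

*p ⊩ φ(A, B, …) ⇔ φ(A_p, B_p, …) is true in W.*

*Proof.* For x ∈ A this is the definition, and for formulas of analysis it is Lemma 4. It passes through ∧ and ∀ because meets are intersections. It passes through ∨ and ∃ by Lemma 3. ∎

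**Corollary.** *Let φ and ψ be positive. If the sentence ∀A, B, … (φ → ψ) is true in W, it holds in W^E.*

Indeed Lemma 5 gives ⟦φ⟧ ⊂ ⟦ψ⟧.

**Lemma 6.** *Let X, Y be spaces and Φ : 𝒫(X) → 𝒫(Y) an increasing map of W. There is in W^E a map Φ̃ : 𝒫(X) → 𝒫(Y) such that Φ̃(A)_p = Φ(A_p) for all A and p.*

*Proof.* Put Φ̃(A)(y) = {p : y ∈ Φ(A_p)}. This set is closed under extension because Φ is increasing. By Lemma 3, for every p there is α such that A_q = A_p whenever q ⊃_α p. So the set is fixed by e.

If p ⊩ A = B, then A_p = B_p. Hence ⟦A = B⟧ ∩ Φ̃(A)(y) ⊂ Φ̃(B)(y) for every y, and symmetrically. Thus ⟦A = B⟧ ⊂ ⟦Φ̃(A) = Φ̃(B)⟧, and Φ̃ defines an internal function. ∎

### 5. Dependent choice

**Lemma 7.** *DC holds in W^E.*

*Proof.* Suppose p forces z₀ ∈ Z and ∀z ∈ Z ∃z′ ∈ Z (z T z′). Fix α < Θ.

If q ⊃ p and q ⊩ z ∈ Z, the formula for joins gives q′ ⊃_α q and z′ ∈ dom Z with q′ ⊩ z′ ∈ Z ∧ z T z′. By DC in W there are conditions q₀ = p, q₁, … and names z₁, z₂, … such that

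q_{k+1} ⊃_α q_k  and  q_{k+1} ⊩ z_{k+1} ∈ Z ∧ z_k T z_{k+1}.

The union q of the q_k is a condition, and q ⊃_α p. It forces that there is a T-sequence in Z starting at z₀. Since α was arbitrary and truth values are fixed by e, p forces the same statement. ∎

## III – DESCENT TO A UNIVERSE WITH CHOICE

Proposition 1 does not apply to W, where choice may fail. The aim of this chapter is to find a locale Λ of M such that M^Λ and W^E satisfy the same sentences.

### 1. Definable opens

**Lemma 1.** *There are a locale Λ of M and a definable isomorphism i from O(Λ) onto the ordered set of definable opens of E. As a map into O(E), it preserves implication and the joins and meets of all families belonging to M.*

*Proof.* The frame O(E) is definable, and so is the set of its definable elements. By (D1) there is a definable bijection i from an ordinal onto this set. By (D2) the order induced on the ordinal belongs to M.

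The image under i of a family in M is a definable family in W. Its join and meet in O(E) are therefore definable. The implication between two definable opens is also definable. So the induced order is a frame in M, and i preserves these operations. ∎

Extend i to names by recursion: i(a) has domain {i(b) : b ∈ dom a} and sends i(b) to i(a(b)). This is a definable injection of M^Λ into W^E, and it preserves constant names.

### 2. Every set is locally definable

For v < Θ and r ∈ ℝ put

G(v, r) = {p : v ∈ dom p and p(v) = r}.

Taking α > v in the definition of e shows that this is an open of E. For fixed v these opens are pairwise disjoint. For fixed r we have

(1)  ⋁_v G(v, r) = 1,

because any condition can be given the value r at a new coordinate as large as we wish.

**Lemma 2.** *a) Every definable name u of W^E satisfies ⟦u = i(a)⟧ = 1 for some a ∈ M^Λ.*

*b) Every name u of W^E satisfies ⋁_{a ∈ M^Λ} ⟦u = i(a)⟧ = 1.*

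*Proof.* Let N_ρ be the set of names of rank less than ρ in the hierarchy of W^E. Assume b) for its elements. We prove a) and b) for the names u with dom u ⊂ N_ρ.

Since O(E) is a set, there is a level C ∈ M of the hierarchy of M^Λ such that ⋁_{b∈C} ⟦w = i(b)⟧ = 1 for every w ∈ N_ρ.

a) Let u be definable. For b ∈ C put a(b) = i⁻¹⟦i(b) ∈ u⟧. By (D2), a is a name of M^Λ, and clearly ⟦i(a) ⊂ u⟧ = 1. For w ∈ dom u and b ∈ C,

u(w) ∧ ⟦w = i(b)⟧ ≤ ⟦i(b) ∈ u⟧ ∧ ⟦w = i(b)⟧ ≤ ⟦w ∈ i(a)⟧.

Taking the join over b gives u(w) ≤ ⟦w ∈ i(a)⟧. Hence ⟦u = i(a)⟧ = 1.

b) Write u = D(m, r₀). For r ∈ ℝ, let u_r = D(m, r) if this is a name with domain contained in N_ρ, and let u_r = ∅ otherwise. For v < Θ define a name u^v with domain N_ρ by

u^v(w) = ⋁ {G(v, r) ∧ u_r(w) : r ∈ ℝ, w ∈ dom u_r}.

The real parameter has disappeared, so u^v is definable. By a) it is equal, with value 1, to some i(a).

Since the G(v, r) are disjoint for fixed v, we have G(v, r₀) ≤ ⟦u^v = u⟧. Now apply (1). ∎

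**Lemma 3.** *For every formula φ of set theory and all a₁, …, a_k ∈ M^Λ,*

*i⟦φ(a₁, …, a_k)⟧ = ⟦φ(i(a₁), …, i(a_k))⟧.*

*Proof.* Atomic formulas are treated by induction on rank, using Lemma 1. The same lemma treats the connectives. For the quantifiers, use

⟦φ(u)⟧ ∧ ⟦u = i(a)⟧ = ⟦φ(i(a))⟧ ∧ ⟦u = i(a)⟧.

With Lemma 2 b), this gives

⋀_a ⟦φ(i(a))⟧ ≤ ⟦φ(u)⟧ ≤ ⋁_a ⟦φ(i(a))⟧

for every u. So both quantifiers of W^E may be restricted to the names i(a), and Lemma 1 applies again. ∎

### 3. The transfer theorem

**Theorem 1.** *Under hypothesis (H), there is in M a non-empty locale Λ such that M^Λ and W^E satisfy the same sentences. Both satisfy IZF, Zorn's lemma and DC. Their analysis is classical and has the same true sentences as that of W. They also satisfy every sentence ∀A, B, … (φ → ψ), with φ and ψ positive, that is true in W.*

*Proof.* The first assertion is Lemma 3; the locale is non-empty because e(∅) = ∅. Zorn's lemma holds in M^Λ by Proposition 1. The other properties were proved for W^E in Chapter II. ∎

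The restriction to positive formulas costs nothing classically. Let θ(A) be any statement about a subset A of a space X, with all its quantifiers over spaces. Push the negations to the atomic formulas and replace each x ∉ A by x ∈ B. This gives a positive formula θ⁺(A, B). The *covering form* of ∀A θ(A) is

∀A, B (A ∪ B = X → θ⁺(A, B)).

Its hypothesis is positive. It is classically equivalent to ∀A θ(A), because θ⁺ is increasing in B.

**Corollary 1.** *If IZF + Zorn + DC + "analysis is classical" refutes the covering form of ∀A θ(A), then ZF + DC proves ∃A ¬θ(A).*

*Proof.* Assume ZF + DC + ∀A θ(A). Then DC and ∀A θ(A) hold in L(ℝ). Take 𝒰 = L(ℝ), and let M be its class of hereditarily ordinal-definable sets. Then (H) holds and W = 𝒰. By Theorem 1, both the covering form and its negation hold over a non-empty locale, which is absurd. ∎

**Corollary 2.** *If ZF + AD is consistent, then IZF + Zorn + DC + "analysis is classical" is consistent with the following form of determinacy. Whenever A ∪ B = ℕ^ℕ, either the first player has a strategy all of whose plays lie in A, or the second has one all of whose plays lie in B.*

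*Proof.* Under AD, the model L(ℝ) satisfies AD + DC.⁶ Proceed as in Corollary 1. ∎

> ⁶ A. S. Kechris, *The axiom of determinacy implies dependent choices in L(R)*, J. Symb. Logic 49 (1984).

## IV – MEASURE THEORY UNDER ZORN'S LEMMA

### 1. The classical measure

Let V be the universe of ZFC and λ Lebesgue measure. Let 𝔹 be one of two complete Boolean algebras:

(R) the measure algebra of {0,1}^{ω₁};

(S) the Lévy algebra that turns an inaccessible cardinal into ω₁.

Let G be generic for 𝔹. We apply Chapters II and III with 𝒰 = V[G] and M = V. The locale Λ then belongs to V. Our conclusions about V^Λ are statements about V alone, so G is only an auxiliary.

We use three standard facts.⁷

(F1) 𝔹 is weakly homogeneous. In particular (H) holds.

(F2) For every real r of V[G], the model V[G] is a generic extension of V[r] by the algebra defined in the same way in V[r].

(F3) For every real r, every Borel set of positive measure in V[G] contains a point that is random over V[r].

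The next lemma is Solovay's argument (note 1), in the form we need.

**Lemma 1.** *In W there is a total Lebesgue measure m satisfying Fubini's theorem. Moreover m(A) = λ(B) whenever B is Borel and, for some real r, the sets A and B contain the same points random over V[r].*

*Proof.* Say in this situation that B *represents* A over r.

Let A ⊂ ℝⁿ be defined by a formula φ with parameters in V and a real parameter r. By (F2) and homogeneity, x ∈ A exactly when φ(x) is forced over V[r][x]. This is a statement of V[r][x]. Its Boolean value in the random algebra of ℝⁿ over V[r] is a Borel set B, coded in V[r], that represents A over r.

Countably many reals are coded by one. So (F3) shows that B is unique up to a null set, and the choice of representatives respects complements and countable unions. Thus m(A) = λ(B) is a σ-additive measure extending λ. It is definable, so it belongs to W.

Given an isometry g, enlarge r so that g is coded in V[r]. Then g preserves randomness over V[r], and gB represents gA. So m is invariant.

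Finally let B represent A ⊂ ℝᵏ × ℝⁿ over r. If x is random over V[r] and y is random over V[r][x], then (x, y) is random over V[r]. Hence m(A[x]) = λ(B[x]) for every x random over V[r]. For each t, the set {x : t < m(A[x])} is therefore represented by {x : t < λ(B[x])}. Fubini's theorem for B gives it for A. ∎

### 2. Extension to all subsets

**Theorem 2** (ZFC). *There is a non-empty locale Λ such that the following hold in V^Λ:*

*a) IZF, Zorn's lemma and DC;*

*b) analysis is classical;*

*c) there is a total Lebesgue measure μ, and it satisfies Fubini's theorem;*

*d) the measure of a detachable set is a real number or ∞, and a coded Borel set has its Lebesgue measure.*

*Proof.* Take case (R); the proof also works in case (S). By Theorem 1 we have a) and b), and it is enough to construct μ in W^E.

Apply Lemma 6 of Chapter II to the increasing maps A ↦ {t ∈ ℚ : t < m(A)}. This gives internal maps μ : 𝒫(ℝⁿ) → 𝒫(ℚ) with

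(2)  μ(A)_p = m(A_p).

Every trace of μ(A) is a lower number. By Lemma 5 of Chapter II, μ(A) is therefore a lower number. By the same lemma, traces commute with finite intersections, finite and countable unions, and sums and positive rational multiples of lower numbers. Hence, for all A, B and p,

(μ(A ∪ B) + μ(A ∩ B))_p = m(A_p ∪ B_p) + m(A_p ∩ B_p) = m(A_p) + m(B_p) = (μ(A) + μ(B))_p.

If p forces the sequence (A_k) to be increasing, then its traces at p are increasing, and

μ(⋃ A_k)_p = m(⋃ (A_k)_p) = sup m((A_k)_p) = (sup μ(A_k))_p.

Monotonicity follows from (2) in the same way.

By Lemma 4 of Chapter II, the set of isometries is constant. For an isometry g of W we have (ǧA)_p = g(A_p), so μ is invariant.

By the same lemma, the set of characteristic functions on ℝⁿ is constant. Formula (2) gives a constant set the measure it has in W. This proves d), and gives the values of μ on ∅ and on boxes.

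For Fubini's theorem, note that (A[x̌])_p = A_p[x]. By (2), the trace of {x : t ∈ μ(A[x])} is therefore {x : t < m(A_p[x])}. The integral is formed from these sets by applying μ, sums, rational multiples and a countable union. Its trace is thus

∫ m(A_p[x]) dm(x) = m(A_p) = μ(A)_p. ∎

**Theorem 3.** *If there is an inaccessible cardinal, the locale of Theorem 2 can be chosen so that the following also hold, for arbitrary subsets.*

*a) μ(A) = sup {λ(K) : K ⊂ A is a coded compact set}. Thus Lebesgue inner measure is σ-additive on all subsets of ℝⁿ.*

*b) If A ∪ B = ℝ, there are coded opens U, U′ with dense union, and a coded dense G_δ set C, such that U ∩ C ⊂ A and U′ ∩ C ⊂ B.*

*c) If A ⊂ ℝ has a point outside every sequence of reals, then A contains a non-empty coded perfect set.*

*d) If every section of A ⊂ ℝ² has a point, there is a coded Borel function h such that (x, h(x)) ∈ A for all x outside a coded null set.*

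*Proof.* Take case (S). Solovay proved that in V[G] every real-definable set of reals is Lebesgue measurable, has the Baire property, and is countable or contains a perfect set. He also proved that every real-definable relation with non-empty sections has a Borel selector almost everywhere (note 1). Hence m = λ, and a)–d) are true in W.

Each of b), c), d) is an implication between positive formulas, once an inclusion K ⊂ A with K coded is written ∀x (x ∉ K ∨ x ∈ A). So Theorem 1 applies.

For a), the formula ∃K (t < λ(K) ∧ K ⊂ A) is positive. Therefore p forces it exactly when t < λ(A_p). By (2), this means p ⊩ t ∈ μ(A). ∎

In classical logic, the additivity of inner measure says exactly that every set is Lebesgue measurable. Statements b), c), d) are classically the other three regularity conclusions of Solovay's theorem.

### 3. Hidden intersections

Let S be a bounded sublocale of ℝⁿ in V. Its measure in the sense of [L] is λ\*(S), the infimum of the measures of its open neighbourhoods. Read each open of V, in any extension, as the union of the rational open boxes that it contains in V. Let S^♭ be the intersection in V^Λ of the neighbourhoods of S, read in this way.

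**Proposition 2.** *For the locales of Theorems 2 and 3,*

*(S ∩ T)^♭ = S^♭ ∩ T^♭,  (S ∪ T)^♭ = S^♭ ∪ T^♭,  μ(S^♭) = λ\*(S).*

*Proof.* Let S^W be the same intersection formed in W. The map i identifies S^♭ with the constant set (S^W)ˇ. So it is enough to prove the formulas for S^W and m.

A 𝔹-name ẋ for a point of ℝⁿ defines in V a morphism f from the Boolean locale 𝔹 to ℝⁿ, by f\*(U) = ⟦ẋ ∈ U⟧. Now S is the intersection of its neighbourhoods [L, III, Lemma 2]. Inverse images preserve intersections, and every sublocale of a Boolean locale is open [L, IV, Proposition 1]. Hence

f⁻¹(S) = ⟦ẋ ∈ S^W⟧.

Inverse images also preserve finite unions [L, II]. This proves the first two formulas.

Choose in V decreasing bounded neighbourhoods U_k of S with λ(U_k) → λ\*(S), and put B = ⋂ U_k. Every neighbourhood U of S satisfies λ(U ∩ U_k) ≥ λ\*(S), so B ∖ U is null. Therefore B and S^W contain the same points random over V. By Lemma 1, m(S^W) = λ(B) = λ\*(S). ∎

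In particular, if two pieces of a paradoxical decomposition of V have a hidden intersection of positive measure, the corresponding sets of V^Λ overlap in a set of that measure.

### 4. What becomes of Vitali's set

**Proposition 3** (IZF). *Assume that Zorn's lemma holds, that analysis is classical, and that μ is a total Lebesgue measure. Then:*

*a) there is a set N ⊂ ℝ with μ(N) = 0 and ℝ ∖ N = ∅;*

*b) μ is not outer regular with respect to coded opens;*

*c) the law ¬φ ∨ ¬¬φ does not hold for all φ.*

*Proof.* Zorn's lemma gives a maximal set T ⊂ [0, 1) in which any two points with rational difference are equal. Infinitely many disjoint translates of T lie in a bounded interval, so μ(T) = 0. Hence N = T + ℚ has measure 0.

If x ∉ N, the fractional part of x can be added to T. By maximality it lies in T, a contradiction. This proves a).

A coded open containing N is detachable and has empty complement, so it is ℝ. This proves b).

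For c), equality of reals is decidable, so {x ∈ [0, 1) : ¬¬(x ∈ T)} has the same defining property as T. By maximality it equals T. The law in question would therefore make T detachable. Then "x ∈ N" would be a formula of analysis in the characteristic function of T, and a) would give N = ℝ. ∎

Thus Vitali's set exists, and no real number lies outside all its rational translates. His argument fails only at the step that concludes that the translates cover the line.

> ⁷ For (S), see Solovay's paper. For (R), see K. Kunen, *Random and Cohen reals*, Handbook of Set-Theoretic Topology (1984). In this case (F2) follows from the relative form of Maharam's theorem: over any countably generated complete subalgebra, 𝔹 splits off a factor isomorphic to 𝔹 (D. H. Fremlin, *Measure Theory*, vol. 3, §333).

## V – ANNEX: THE PRESENTATION AXIOM

The *presentation axiom* says that every set is the image of a set Z\* for which the axiom of choice holds: every total relation on Z\* contains a function. It is the set-theoretic counterpart of choice in constructive type theory, and it implies DC.⁸ We show that it can be added to Zorn's lemma and a total Lebesgue measure. Of classical analysis, we keep here the trichotomy of the reals.

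### 1. A second locale

Let Λ be the locale of Theorem 2. For a finite set s ⊂ Θ and a definable set Z ⊂ ℝ^s, put

B(s, Z) = {p : s ⊂ dom p and p|s ∈ Z}.

These are definable opens of E. Through i they form a set ℬ ∈ V of opens of Λ, which contains 0 and 1 and is closed under finite meets.

**Lemma 1.** *a) If B ∈ ℬ is covered by a finite or infinite sequence of opens U_k of Λ, it has a partition into elements B_k ∈ ℬ with B_k ≤ U_k.*

*b) Every section of ℝⁿ over an open of Λ is locally the restriction of a section over an element of ℬ.*

*Proof.* a) Let B = B(s, Z). Each z ∈ Z is itself a condition, and countable joins are unions. Let Z_k be the set of z for which k is least with z ∈ U_k, and take B_k = B(s, Z_k). This sequence is definable, so it corresponds to a sequence in V.

b) Let x_v be the real over B({v}, ℝ^{\{v\}}) that equals ř on G(v, r). It is definable, so it comes from Λ by Lemma 2 of Chapter III. By formula (1) and Lemma 4 of Chapter II, every real is locally one of the x_v. Apply this to each coordinate. ∎

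Define a locale Λ′ as follows. Its opens are the downward closed sets J ⊂ ℬ that contain every B having a countable, possibly empty, partition into elements of J. Meets are intersections. The join of a family (J_ξ) consists of the B that have a countable partition into elements of ⋃ J_ξ. Distributivity follows at once. The sets ↓B = {B′ ∈ ℬ : B′ ≤ B} form a base, and Λ′ is non-empty.

**Lemma 2.** *The presentation axiom holds in V^{Λ′}.*

*Proof.* Let Z be a name. Let Z\* give the value ↓B to the constant name (w, B)ˇ whenever w ∈ dom Z and ↓B ≤ Z(w). The map (w, B)ˇ ↦ w is a surjection from Z\* to Z.

Suppose a relation T is total on Z\* over ↓B₀. By the description of joins, for each (w, B) there are a partition (B_k) of B ∧ B₀ and names y_k with

↓B_k ≤ ⟦(w, B)ˇ T y_k⟧.

Choose these in V for all (w, B). The pairs ((w, B)ˇ, y_k), with values ↓B_k, form over ↓B₀ a function on Z\* contained in T. ∎

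### 2. Transport of the measure

The formula h\*(J) = ⋁ J defines a morphism h : Λ → Λ′. Its direct image is h_\*(U) = {B ∈ ℬ : B ≤ U}. It preserves finite meets and, by Lemma 1 a), countable joins.

**Theorem 4** (ZFC). *In V^{Λ′}, IZF, Zorn's lemma and the presentation axiom hold, the order of ℝ is trichotomous, and there is a total Lebesgue measure.*

*Proof.* Zorn's lemma and the presentation axiom are given by Proposition 1 and Lemma 2.

Both h\* and h_\* preserve the axioms of a Dedekind cut. So they carry reals over ↓B to reals over B, and conversely. The two composites are comparable with the identity by adjunction, and comparable cuts are equal. We may therefore identify the reals over ↓B with the reals over B, together with their order and operations.

Given two such reals x, y, Lemma 1 a) partitions B into three elements of ℬ on which x < y, x = y and y < x. This proves trichotomy. It also shows that ⟦x = y⟧ ∈ ℬ.

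Let A be a subsheaf of ℝⁿ over ↓B. Let A^♯ be the subsheaf of ℝⁿ over B generated by the sections of A over the opens ↓B′, for B′ ≤ B. The operation ♯ has the following properties.

- It commutes with restrictions and with isometries, and preserves ∅.
- It preserves finite and countable unions. Indeed a section of ⋃ A_k lies in some A_k on each piece of a partition.
- It preserves binary intersections. Indeed a section of A and a section of A′ agree on an element of ℬ, where they define a section of A ∩ A′.
- It preserves rational open boxes. Indeed the open on which a section over B′ lies in a given box is complemented in B′, so it belongs to ℬ by Lemma 1 a). Now use Lemma 1 b).

The name of μ in Theorem 2 is definable, so μ is a morphism of sheaves on Λ. Define

⟦t ∈ μ′(A)⟧ = h_\*⟦t ∈ μ(A^♯)⟧  (t ∈ ℚ).

This is compatible with restriction to the base, so it defines a morphism of sheaves on Λ′.

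The axioms of a lower number and conditions a)–d) of I.3 are inclusions between opens formed from these truth values by finite meets and countable joins. They hold for A ↦ μ(A^♯), and h_\* preserves them. So μ′ is a total Lebesgue measure. ∎

> ⁸ P. Aczel, *The type theoretic interpretation of constructive set theory*, Logic Colloquium '77; A. Blass, *Injectivity, projectivity, and the axiom of choice*, Trans. AMS 255 (1979).
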